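\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mlemma}[thm]{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\lam}{\lambda}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\title{Shortest Level-Uniform Presentations of Fusion Rings}
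\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many generators are needed to present the fusion ideals of a simple, simply connected Lie group by one formula at even levels and one at odd levels. The answer is the rank for the classical groups, and the rank plus one for $G_2$, $F_4$, $E_6$ and $E_8$. For $E_7$ it is seven or eight.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected compact Lie group of rank $n$. The level $k$ positive energy representations of its loop group form, under fusion, a quotient $F_k[G]=R[G]/I_k$ of the representation ring. The fusion ideal $I_k$ has height $n$, so it needs at least $n$ generators. For $SU(n+1)$ and $Sp(n)$ a single formula gives $n$ generators at all levels at once \cite{gepner,bmrs,gs,br}. This paper asks which other groups admit such a formula.

Bouwknegt and Ridout \cite{br} showed that the potentials behind those two cases have no direct analogue in other types. Douglas bounded the number of generators independently of the level \cite{douglas1}, and then wrote down generators for every group \cite[Theorem 1.1]{douglas2}. His formulas involve the level only through the highest weights that occur, with at most a division into even and odd levels. Outside types $A$ and $C$ they have more than $n$ generators, and for $E_8$ as many as $215$. Further presentations were given by H.~H.~Andersen and Stroppel \cite{as}. At an individual level, $n$ generators were shown to exist by T.~B.~Andersen \cite{andersen} in rank two, and by Braun \cite{braun} when $k+h^\vee$ is prime. Both arguments are nonconstructive, and Braun points out that, with a few exceptions, no closed formula in $k$ for a minimal generating set is known.

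We first say what a formula is. For any weight $\lam$, let $[\lam]\in R[G]$ be given by the Weyl character formula. A \emph{uniform family} is a sequence $(f_m)_{m\in\ZZ}$ in $R[G]$ that is a fixed polynomial, with coefficients in $R[G]$, in finitely many sequences $[m\mu+\nu]$, where $\mu$ and $\nu$ are weights. A \emph{uniform presentation of period $N$ and length $g$} consists of $g$ uniform families for each residue $r$ modulo $N$, whose $m$-th terms generate $I_k$ whenever $k+h^\vee=Nm+r$. Let $g_N(G)$ be the least length of such a presentation. Douglas's presentations are uniform of period two.

\begin{thm}\label{thm-main}
Let $\lam_i$ and $\lam_i^\vee$ be the fundamental weights and coweights of $G$, and write $\kappa=k+h^\vee$.
\begin{enumerate}
\item[(a)] There is a uniform family $(f_m)$ such that, at every level,
\[
F_k[G]=R[G]/\big\langle\,[\kappa\lam_1^\vee-\lam_1],\ \ldots,\ [\kappa\lam_n^\vee-\lam_n],\ f_\kappa\,\big\rangle .
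\]
In particular $n\le g_N(G)\le n+1$ for every $N$.
\item[(b)] If $G$ is classical, and in particular if $G$ is $Spin(2n+1)$ or $Spin(2n)$, then $g_2(G)=n$.
\item[(c)] If $G$ is $G_2$, $F_4$, $E_6$ or $E_8$, then $g_2(G)=n+1$.
\item[(d)] If $g_N(G)=n$, then $N$ is divisible by $3$ for $E_6$, by $6$ for $F_4$, by $30$ for $E_8$, and by $2$ for $G_2$, $Spin(8j)$ and $Spin(8j+1)$.
\end{enumerate}
\end{thm}

The lengths compare as follows; a double entry refers to even and odd levels.
\[
\begin{array}{l|cccccc}
 & B_n,\ D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{Douglas \cite{douglas2}} & 2n-1 & 3 & 22,\ 23 & 26 & 55 & 120,\ 215\\
g_2(G) & n & 3 & 5 & 7 & 7\text{ or }8 & 9
\end{array}
\]
Thus the fusion rings of the spin groups are complete intersections over $\ZZ$ uniformly in the level, and by (d) the division by parity cannot in general be avoided. Douglas's presentation for $G_2$ is the shortest of its period, even though two generators suffice at each separate level.

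We have not been able to decide between the two values for $E_7$, nor whether a longer period allows $n$ generators for the exceptional groups. The shorter presentations also have a cost. Douglas's generators are linear in the characters $[m\mu+\nu]$. Our generators for the spin groups, and the last generator in (a), are polynomials in these characters, and we give a level-independent construction of them rather than their expansions.

Section~\ref{sec-coweights} characterizes the fusion ideal by the condition that certain weights become scalars, and shows that $n$ explicit characters generate it modulo its square. Section~\ref{sec-tools} develops ways of discarding generators that work over any commutative ring, and hence over the ring of uniform families. It also gives an obstruction to uniform presentations of length $n$. Section~\ref{sec-comp} applies these results group by group.

\section{Coweights control the fusion ideal}\label{sec-coweights}

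Normalize the inner product so that long roots have square length $2$. We use the following notation.
\begin{align*}
Q^\vee\subset P^\vee\subset P&=\text{the coroot, coweight and weight lattices}\\
W,\ w_i&=\text{the Weyl group and its simple reflections}\\
R&=R[G]=\ZZ[P]^W\\
\rho,\ \delta&=\text{the Weyl vector and the Weyl denominator}\\
\ind&=\text{the $R$-linear retraction $\ZZ[P]\to R$, $e^\lam\mapsto[\lam]$}\\
T&=\Hom(P,\CC^\times),\ \text{with regular locus } T^{\rm reg}=\{\delta\neq0\}\\
T_\kappa&=\Hom(P/\kappa Q^\vee,\CC^\times)\subset T\\
\cR&=\text{the $R$-algebra of uniform families}
\end{align*}

Two standard results will be used throughout. First, $I_k\otimes\CC$ is the ideal of functions vanishing on $T_\kappa^{\rm reg}$. The characters of the dominant weights of level at most $k$ are a $\ZZ$-basis of $R/I_k$, orthonormal for the form
\begin{equation}\label{eq-verlinde}
(a,b)=\frac1{|T_\kappa|}\sum_{t\in T_\kappa^{\rm reg}/W}|\delta(t)|^2\,a(t)\overline{b(t)};
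\end{equation}
see \cite{beauville,teleman}. Second, $\ZZ[P]$ is a free $R$-module of finite rank \cite{steinberg}, on which the pairing $\ind(ab)$ is perfect \cite[Proposition 1.6]{kl}.

By the second result, the coordinates of the sequence $(e^{m\mu})_m$ in a basis of $\ZZ[P]$ are uniform families. We may therefore regard this sequence as an element of the ring $\cR\otimes_R\ZZ[P]$. Fix $N$ and $r$ and put $\kappa=Nm+r$, so that $e^{\kappa\mu}$ also lies in this ring.

The \emph{zero ideal} of an element of a finitely generated projective module is the ideal generated by its images under all linear forms. It is finitely generated and commutes with base change. Let $\Gamma\subset P^\vee$ be a $W$-stable subgroup on which every root takes the value $1$, for example $P^\vee$ itself. Let $\cI\subset\cR$ be the sum of the zero ideals of the classes of $e^{\kappa\mu}$, $\mu\in\Gamma$, in $\cR\otimes_R(\ZZ[P]/R)$. Thus $\cI$ is the smallest ideal modulo which all these elements are scalars. It suffices to let $\mu$ run through monoid generators of $\Gamma$, so $\cI$ is finitely generated.

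\begin{lemma}\label{lem-scalar}
If $k+h^\vee=Nm+r$, evaluation at $m$ carries $\cI$ onto $I_k$.
\end{lemma}

\begin{proof}
Let $J$ be the image. The fiber of $\ZZ[P]$ over the class of $t\in T_\kappa^{\rm reg}$ is the ring of functions on $Wt$. The function $e^{\kappa\mu}$ is constant there, because $w\mu-\mu\in Q^\vee$. Hence $J\subset I_k$.

Modulo $J$, the element $e^{\kappa\mu}$ is an invertible scalar $j_\mu$, so $j_{w\mu}=j_\mu$ and $[\nu+\kappa\mu]=j_\mu[\nu]$. Given a root $\alpha$, choose $\mu\in\Gamma$ with $(\mu,\alpha)=1$. Then $\alpha^\vee=\mu-w_\alpha\mu$, so $j_{\alpha^\vee}=1$. It follows that $[\nu]$ modulo $J$ is alternating for the $\rho$-shifted action of $W\ltimes\kappa Q^\vee$. If $(\nu+\rho,\alpha)\in\kappa\ZZ$, a multiple of $\kappa\mu$ translates $\nu+\rho$ into $\alpha^\perp$, so $[\nu]\in J$. Therefore $R/J$ is spanned by the dominant weights of level at most $k$, and $J=I_k$.
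\end{proof}

Generators of $\cI$, for each $r$, thus give a uniform presentation.

\begin{mlemma}\label{lem-main}
For $\Gamma=P^\vee$ we have
\[
\cI=\big\langle[\kappa\lam_1^\vee-\lam_1],\ldots,[\kappa\lam_n^\vee-\lam_n]\big\rangle+\cI^2 .
\]
\end{mlemma}

\begin{proof}
The listed families lie in $\cI$ because $[-\lam_i]=0$. Work modulo the right-hand side. The element $j_\mu=\ind(e^{\kappa\mu})$ is a unit, since it is one modulo $\cI$. Write
\[
e^{\kappa\mu}=j_\mu(1+z_\mu).
\]
Then $z_\mu$ has coordinates in $\cI$, and $\ind z_\mu=0$. Since $z_\mu z_{\mu'}=0$, the function $j_\mu$ is multiplicative in $\mu$ and $z_\mu$ is additive. We must prove that $z_\mu=0$, or equivalently that
\[
D(\nu,\mu):=\ind(e^{\nu-\rho}z_\mu)=j_\mu^{-1}[\kappa\mu+\nu-\rho]-[\nu-\rho]
\]
vanishes for all weights $\nu$ and coweights $\mu$.

We have $D(\rho,\cdot)=0$. If $w_i$ fixes $\nu$, then $D(\nu,\lam_l^\vee)=0$ for $l\ne i$, as both characters vanish. By additivity, $D(\nu,\cdot)=0$ when $\nu$ is fixed by two simple reflections. Likewise $D(\rho-\lam_i,\cdot)=0$, since we have divided by $[\kappa\lam_i^\vee-\lam_i]$. For singular $\nu$, the vanishing of $D(\nu,\cdot)$ depends only on the orbit $W\nu$. The same will hold for regular $\nu$ once we know that $j_\mu$ is $W$-invariant.

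Now induct on the length of $\nu$. Let $\nu_0$ be $\rho$ or $\rho-\lam_i$, and let $\gamma$ be dominant. Multiplying $D(\nu_0,\mu)=0$ by an orbit sum gives
\begin{equation}\label{eq-orbit}
\sum_{\gamma'\in W\gamma}D(\nu_0+\gamma',\mu)=0 .
\end{equation}
Here $\nu_0+\gamma'$ is shorter than $\nu_0+\gamma$ unless $\gamma'$ is conjugate to $\gamma$ under the stabilizer of $\nu_0$.

Suppose $\nu$ is dominant and lies on the $i$-th wall only. Take $\nu_0=\rho-\lam_i$ and $\gamma=\nu-\nu_0$. Then $w_i$ fixes $\gamma$, so \eqref{eq-orbit} gives $D(\nu,\cdot)=0$. The shortest regular orbit is that of $\rho$. For it take $\nu_0=\rho-\lam_i$ and $\gamma=\lam_i$, which gives
\[
0=D(\rho,\mu)+D(w_i\rho,\mu)=1-j_\mu^{-1}j_{w_i\mu}.
\]
So $j_\mu$ is $W$-invariant, and the orbit of $\rho$ is settled. For any other regular dominant $\nu$, take $\nu_0=\rho$ and $\gamma=\nu-\rho$.
\end{proof}

\section{Discarding generators, and an obstruction}\label{sec-tools}

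In Sections~\ref{sec-idem} and~\ref{sec-pairs}, $\Lambda$ is an arbitrary commutative ring.

\subsection{Idempotents}\label{sec-idem}

The following lemma is due to Mohan Kumar \cite{mk}.

\begin{lemma}\label{lem-mk}
Let $K\subset\Lambda$ be a finitely generated ideal such that $K=\langle f_1,\ldots,f_s\rangle+K^2$. For every $h\in\Lambda$, the ideal $K+\langle h\rangle$ is generated by $f_1,\ldots,f_s$ and one further element.
\end{lemma}

\begin{proof}
Modulo the $f_i$, the ideal $K$ equals its square, so it is generated by an idempotent $\varepsilon$. Moreover $\langle\varepsilon,h\rangle=\langle\varepsilon+(1-\varepsilon)h\rangle$.
\end{proof}

With $h=0$, $N=1$ and $r=0$, this lemma and Section~\ref{sec-coweights} prove Theorem~\ref{thm-main}(a). To reach length $n$ we need $h$ to do some work. Geometrically, we must exhibit $\cI$ as a principal divisor on a subscheme of codimension $n-1$ with trivial normal bundle.

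\subsection{Pairs of vectors}\label{sec-pairs}

Call a pair $\ba,\bb\in\Lambda^d$ \emph{unimodular} if its $2d$ entries generate $\Lambda$. Let $\fx$ be the ideal of its $2\times2$ minors. Over $\Lambda/\fx$ the two vectors span a direct summand $L$ of rank one. Write $c_0,c_1$ for $\ba,\bb$ regarded as elements of $L$, and $\iota_1,\ldots,\iota_d\in L^{-1}$ for the coordinates. Then $a_i=c_0\iota_i$ and $b_i=c_1\iota_i$. For all integers $i,j$,
\begin{equation}\label{eq-split}
L^i\oplus L^j\cong L^0\oplus L^{i+j}.
\end{equation}
Indeed, choose $d_0,d_1\in L^{-1}$ with $c_0d_0+c_1d_1=1$. The section $(c_0^i,c_1^j)$ vanishes nowhere, if negative powers of $c_0,c_1$ are read as powers of $d_0,d_1$. Its complement is identified by taking determinants.

\begin{lemma}\label{lem-conormal}
Let $E=\coker(\iota\colon L^2\to L^{\oplus d})$. If $K/\fx$ is the zero ideal of an element of $L^j$, then $K$ is finitely generated and $K/K^2$ is a quotient of the dual of $E\oplus L^j$.
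\end{lemma}

\begin{proof}
The rank one matrices form a closed subscheme, smooth over $\ZZ$, of the nonzero $d\times2$ matrices. Its normal bundle is $\Hom(\ker,\coker)$, which pulls back to $E$. So $E^*$ surjects onto $\fx/\fx^2$. The projective $\Lambda/\fx$-module $L^{-j}$ surjects onto $K/(\fx+K^2)$, and this map lifts to $K/K^2$.
\end{proof}

For $\ba,\bb\in\Lambda^n$, let $\ba',\bb'\in\Lambda^{n-1}$ be obtained by deleting the last entries, and let $\fx'$ be their ideal of minors.

\begin{prop}\label{prop-sign}
Suppose that $\ba',\bb'$ is unimodular. There is a smallest ideal modulo which $\ba=\epsilon\bb$ for some scalar with $\epsilon^2=1$, and it has $n$ generators.
\end{prop}

\begin{proof}
Form $L$ and $E$ from $\ba',\bb'$, and let $K/\fx'$ be the zero ideal of $c_0^2-c_1^2$. Modulo $K$, the element $c_1$ trivializes $L$, and $\epsilon=c_0/c_1$ is the unique scalar with $\ba'=\epsilon\bb'$. The required ideal is therefore $K+\langle a_n-\epsilon b_n\rangle$. The module $E\oplus L^2\cong L^{\oplus(n-1)}$ is free modulo $K$. Apply Lemmas~\ref{lem-conormal} and~\ref{lem-mk}.
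\end{proof}

\begin{prop}\label{prop-pair}
Let $\ba,\bb\in\Lambda^n$ be unimodular, and let $\fz/\fx$ be the zero ideal of an element $\theta\in L^{2-n}$. Then $\fz$ has $n$ generators in each of the following cases:
\begin{enumerate}
\item $n=3$;
\item $n\ge4$, and $a_1,\ldots,a_{n-1},b_1,\ldots,b_{n-2}$ generate $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $\bu,\bv$ with $\bu\cdot\ba+\bv\cdot\bb=1$. Lift $\theta(\ba)$ and $\theta(\bb)$ to $\alpha,\beta\in\Lambda$, and put $\bp=\alpha\bu+\beta\bv$. Modulo $\fx$ we have $\beta\ba=\alpha\bb$, whence $\bp\cdot\ba=\alpha$ and $\bp\cdot\bb=\beta$. So $\fz$ is generated by $\bp\cdot\ba$, $\bp\cdot\bb$ and the entries of $\ba\times\bb$. Set
\[
\bff=\ba\times\bb+(\bp\cdot\ba)\,\bu+(\bp\cdot\bb)\,\bv .
\]
Since $\det(\bp,\bu,\bv)=0$ and $\bp\times(\ba\times\bb)=(\bp\cdot\bb)\ba-(\bp\cdot\ba)\bb$, we find
\[
\bff\cdot\ba-\bv\cdot(\bp\times\bff)=\bp\cdot\ba,\qquad
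\bff\cdot\bb+\bu\cdot(\bp\times\bff)=\bp\cdot\bb .
\]
The three entries of $\bff$ therefore generate $\fz$.

(2) The pair $\ba',\bb'$ is unimodular. Its line bundle over $\Lambda/\fx'$ extends $L$, and we keep the same name for it. Lift $\theta$ to $\Lambda/\fx'$. Then $\fz/\fx'$ is the zero ideal of
\[
(c_1a_n-c_0b_n,\ \theta)\in L\oplus L^{2-n}\cong L^0\oplus L^{3-n}.
\]
Hence $\fz=K+\langle h\rangle$, where $K/\fx'$ is the zero ideal of an element of $L^{3-n}$. By Lemmas~\ref{lem-conormal} and~\ref{lem-mk}, it is enough to show that $E\oplus L^{3-n}$ is free of rank $n-1$.

Put $\iota''=(\iota_1,\ldots,\iota_{n-2})$. The module in question is the cokernel of
\[
(\iota'',\iota_{n-1},0)\colon L^2\to L^{\oplus(n-2)}\oplus L\oplus L^{3-n}.
\]
The surjection $(c_0,c_1^{n-1})\colon L\oplus L^{3-n}\to L^2$ has kernel $L^{2-n}$. Splitting it turns our map into
\[
(\iota'',a_{n-1},*)\colon L^2\to L^{\oplus(n-2)}\oplus L^2\oplus L^{2-n}.
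\]
By hypothesis $(\iota'',a_{n-1})$ vanishes nowhere, so it is a split injection. A unipotent automorphism of the target can therefore replace the third component by $\iota_{n-1}^n$. Now the first and third components have no common zero, and another such automorphism replaces the second by $1$. The cokernel is thus $L^{\oplus(n-2)}\oplus L^{2-n}$, which is free by \eqref{eq-split}.
\end{proof}

\subsection{Zeros on the generic torus}\label{sec-generic}

By the Weyl character formula, a uniform family can be written $f_m(t)=\Phi(t,t^m)$. Here $\Phi(t,y)$ is invariant under the diagonal action of $W$, and is an integral Laurent polynomial divided by a power of $\delta(t)$.

Suppose that $n$ uniform families generate $I_k\otimes\CC$ for $\kappa=Nm+r$ and infinitely many $m>0$. Write $f_m$ for the vector of their $m$-th terms and $\Phi=(\Phi_1,\ldots,\Phi_n)$ for the corresponding functions. Derivatives on $T$ are taken in the coordinates $\log e^{\lam_i}$.

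\begin{lemma}\label{lem-generic}
For generic $t$, the zeros of $\Phi(t,\cdot)$ are the $N^n|P/Q^\vee|$ points $y$ with $y^Nt^r\in T_1$, and they are all simple. For $t\in T_\kappa^{\rm reg}$,
\begin{equation}\label{eq-df}
df_m(t)=\frac\kappa N\,\partial_y\Phi(t,t^m).
\end{equation}
\end{lemma}

\begin{proof}
We claim that a locally closed subvariety of $T^{\rm reg}\times T$ which dominates the first factor meets the graph $y=t^m$ for all large $m$. The compact torus is Zariski dense. So the subvariety contains a holomorphic graph $\{(\exp\vartheta,\exp\psi(\vartheta))\}$ over a closed ball whose center $\vartheta_0$ exponentiates into the compact torus. Choose $\vartheta_m\to\vartheta_0$ with $\exp(m\vartheta_m)=1$. For large $m$, the map $\vartheta\mapsto\vartheta_m+\psi(\vartheta)/m$ is a contraction of the ball. Its fixed point proves the claim.

In $T^{\rm reg}\times T$, let $V=\{\Phi=0\}$ and $Y=\{y^Nt^r\in T_1\}$. For the given values of $m$, both meet the graph exactly over $T_\kappa^{\rm reg}$. By the claim, neither $V\setminus Y$ nor $Y\setminus V$ dominates. As $Y$ is finite \'etale over $T^{\rm reg}$, it lies in $V$, and the two have the same generic fiber.

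Differentiating $\Phi=0$ along $Y$ gives $\partial_t\Phi=\frac rN\partial_y\Phi$ there, which proves \eqref{eq-df}. The left side of \eqref{eq-df} is invertible for the given $m$, because $I_k\otimes\CC$ is radical and $T^{\rm reg}\to T/W$ is \'etale. Every component of $Y$ meets one of the graphs, so $\det\partial_y\Phi$ vanishes identically on none of them.
\end{proof}

The next argument is the usual constraint on the degree of a principal zero-cycle on a nonsplit torus; compare \cite{merkurjev}.

\begin{prop}\label{prop-divide}
In this situation, $\gcd_i|W\lam_i|$ divides $N^n|P/Q^\vee|$.
\end{prop}

\begin{proof}
Regard the $\Phi_i$ as Laurent polynomials in $y$ over an algebraic closure $\Omega$ of $\CC(T)$. Let $C$ be the union of the one-dimensional components of $\{\Phi_2=\cdots=\Phi_n=0\}$, and let $\widehat C$ be the smooth completion of its normalization. By Lemma~\ref{lem-generic}, $\Phi_1$ has $N^n|P/Q^\vee|$ zeros on $C$, all simple and at smooth points.

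Each point $p$ at infinity of $\widehat C$ defines a nonzero homomorphism $\xi_p\colon P\to\ZZ$, by $\xi_p(\mu)=\ord_p(y^\mu)$. Put $n_\xi=\sum_{\xi_p=\xi}\ord_p\Phi_1$. A principal divisor has degree zero, so
\[
N^n|P/Q^\vee|=-\sum_{\xi\ne0}n_\xi .
\]
Each $w\in W$ extends to an automorphism of $\Omega$. Combined with its action on $y$, this gives a semilinear automorphism that fixes every $\Phi_i$. Hence $n_{w\xi}=n_\xi$. The stabilizer of $\xi\ne0$ is conjugate to a subgroup of the stabilizer of some $\lam_i$, so $|W\xi|$ is a multiple of $|W\lam_i|$.
\end{proof}

\section{Computation of the shortest presentations}\label{sec-comp}

\subsection{The classical groups}

In types $A$ and $C$ the $n$ characters $[k\lam_1+\lam_i]$ generate the fusion ideal \cite{br,douglas2}. So let $G$ be $Spin(2n+1)$ with $n\ge3$, or $Spin(2n)$ with $n\ge4$. As in \cite{douglas2}, we work with the centralizer of the edge of the alcove in the direction $\lam_1$.

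Let $t=t_1,t_2,\ldots,t_n$ be the standard torus coordinates, so that $t=e^{\lam_1}$. Put
\[
x_i=t_i+t_i^{-1},\qquad x=x_1,\qquad \tau_\pm=t^{1/2}\pm t^{-1/2}.
\]
Let $H$ be $Spin(2n-1)$ or $Spin(2n-2)$ respectively, with coordinates $t_2,\ldots,t_n$. Its spin character is $s=\prod_{i\ge2}(t_i^{1/2}+t_i^{-1/2})$, which in type $D$ is a sum $s_++s_-$ of half-spin characters. We have
\[
R[H][t^{\pm1/2}]=S_0\oplus S_1,\qquad S_1=t^{1/2}S_0,
\]
where $S_0\subset\ZZ[P]$ is the representation ring of the centralizer. It has rank $2n$ over $R$, and induction to the centralizer makes it a direct summand of $\ZZ[P]$. The elements $s$ and $s_\pm$ lie in $S_1$, and $R$ contains the spin characters
\[
\Delta=\tau_+s\quad(\text{type }B),\qquad \Delta_\pm=t^{1/2}s_\pm+t^{-1/2}s_\mp\quad(\text{type }D).
\]
Let $z\mapsto\bar z$ be the $R$-linear involution that inverts $t^{1/2}$ and, in type $D$, also $t_n^{1/2}$. It fixes $s$ and exchanges $s_+$ and $s_-$. Write $S_i^+$ for the fixed submodule of $S_i$, which has rank $n$.

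The ring $O=R[x]$ is free over $R$ on $1,x,\ldots,x^{n-1}$. If $p(X)=\prod_{i\ge1}(X-x_i)$, then
\[
\prod_{i\ge2}(X-x_i)=\frac{p(X)-p(x)}{X-x}.
\]
So $O$ contains all symmetric polynomials in $x_2,\ldots,x_n$. Setting $X=-2$ shows that $s^2$ is, up to sign, monic of degree $n-1$ in $x$. In type $D$, setting $X=2$ computes $(s_+-s_-)^2$. Taking the sum and difference shows that, up to sign, $s_+^2+s_-^2$ is monic of degree $n-1$ and $s_+s_-$ is monic of degree $n-2$.

The following bases are equivariant forms of the familiar bases for the $K$-theory of a quadric \cite{swan}.

\begin{lemma}\label{lem-bases}
In type $B$, the module $S_0$ has basis $t^{-1/2}s$ and the $t^j$ with $j\in\ZZ$, $|j|\le n-1$. In type $D$, the module $S_1$ has basis $s_+$, $s_-$ and the $t^j$ with $j\in\frac12+\ZZ$, $|j|\le n-\frac32$.
\end{lemma}

\begin{proof}
Each list has $2n$ members, so it suffices to show that its span $U$ is the whole module.

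In type $B$ put $\sigma=t^{-1/2}s$. Since $R[H]\subset O+Os$, the elements $1$ and $\sigma$ generate $S_0$ over $R[t^{\pm1}]$. We have $t\sigma=\bar\sigma=\Delta-\sigma$, and the identity $\Delta\bar\sigma=(1+t)s^2$ shows that $t^n\in U$. So $U$ is stable under $t$ and under the involution, hence also under $t^{-1}$.

In type $D$, the ring $R[H]$ lies in the $O$-span of $1,s_+,s_-,s_+^2$. The identities
\[
t^{1/2}s_\pm^2=\Delta_\pm s_\pm-t^{-1/2}s_+s_-
\]
show that $t^{1/2},s_+,s_-$ generate $S_1$ over $R[t^{\pm1}]$. Their sum shows that $t^{n-1/2}\in U$. Also $ts_\pm=t^{1/2}\Delta_\pm-s_\mp$. We conclude as before.
\end{proof}

Take $N=2$ and $r\in\{0,1\}$, and let $\Gamma=\ZZ^n$. Every root takes the value $1$ on $\Gamma$, and $W\lam_1$ generates $\Gamma$ as a monoid. Set
\[
y=t^{\kappa/2}\in\cR\otimes_RS_r ,\qquad\text{so that}\quad y\bar y=1 .
\]
Then $\cI$ is the smallest ideal modulo which $y^2$ is a scalar $\epsilon$. Equivalently $y=\epsilon\bar y$, and then $\epsilon^2=1$. We show that $\cI$ has $n$ generators.

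\subsubsection*{Type $D$ with $\kappa$ odd}
Let $M$ be the span of $t^{1/2},\ldots,t^{n-3/2},s_+$, in this order. By Lemma~\ref{lem-bases}, $S_1=M\oplus\overline M$. Write $y=\ba+\overline{\bb}$ with $\ba,\bb\in\cR\otimes M=\cR^n$. For $\epsilon^2=1$, the equation $y=\epsilon\bar y$ says that $\ba=\epsilon\bb$.

Suppose $\ba'$ and $\bb'$ both vanish in some residue field of $\cR$. There $y=\alpha s_++\beta s_-$. The norm $z\mapsto z\bar z$ is a quadratic map $S_1\to O$, as we check in the next paragraph, so in the fiber of $O$ we would have
\[
1=\alpha\beta\,(s_+^2+s_-^2)+(\alpha^2+\beta^2)\,s_+s_- .
\]
This is impossible by the degrees in $x$. Thus $\ba',\bb'$ is unimodular, and Proposition~\ref{prop-sign} applies.

On the basis of Lemma~\ref{lem-bases}, the norm and its polarization take the values $1$, $t^i+t^{-i}$, $s_+s_-$, $s_+^2+s_-^2$ and $u_j=t^js_++t^{-j}s_-$. The last of these lies in $O$ because $u_{\pm1/2}=\Delta_\pm$ and $u_{j+1}+u_{j-1}=xu_j$. We have already seen that the others do.

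\subsubsection*{Type $B$, and type $D$ with $\kappa$ even}
Put $S=S_{1-r}$. By Lemma~\ref{lem-bases}, $S^+$ is a free direct summand of $S$. It is $O$ when $S=S_0$. When $S=S_1$ it has basis $s$ and the $t^j+t^{-j}$ with $\frac12\le j\le n-\frac32$. The quotient $M=S/S^+$ has the ordered basis
\[
\eta x^{n-2},\ \ldots,\ \eta x,\ \eta,\ \eta',
\]
with $\eta$ and $\eta'$ as in the following table. The remaining columns are used below.
\[
\begin{array}{l|cc|cccc}
 &\eta&\eta'&\omega&\pi(\eta)&\pi(\eta')&\omega^2(x^2-4)\\ \hline
B,\ \kappa\text{ odd}&t&t^{-1/2}s&\tau_+/\tau_-&x+2&-\Delta&(x+2)^2\\
B,\ \kappa\text{ even}&t^{1/2}&t^{1/2}s^2&\tau_+^2/\tau_-&x+2&\Delta^2&(x+2)^3\\
D,\ \kappa\text{ even}&t^{1/2}&s_+&\tau_-&x-2&\Delta_+-\Delta_-&(x-2)^2(x+2)
\end{array}
\]
The norm $\Nm(z)=z\bar z$ on $S$ and the product on $S^+$ take values in $O$. In type $B$ this holds because $S_0^+=O$. In type $D$ it follows from the preceding paragraph, since every element of $S^+$ has the form $z+\bar z$. We extend scalars in both operations as $O$-valued maps.

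Let $a=t^{1/2}y$ and $b=t^{-1/2}y$, and let $\ba,\bb\in\cR^n$ be their classes in $\cR\otimes M$. Write $\hat z=z-\bar z$, which depends only on the class of $z$. Then
\begin{equation}\label{eq-ab}
t^{1/2}\hat a-t^{-1/2}\hat b=(t-t^{-1})\,y,\qquad t^{-1/2}\hat a-t^{1/2}\hat b=(t-t^{-1})\,\bar y .
\end{equation}
The element $y$ is a unit, and by Lemma~\ref{lem-bases} the element $t-t^{-1}$ is nonzero in every fiber. So the pair $\ba,\bb$ is unimodular. Define $\fx$, $L$, $c_0$ and $c_1$ as in Section~\ref{sec-pairs}.

\begin{lemma}\label{lem-line}
The ideal $\cI$ contains $\fx$, and $\cI/\fx$ is the zero ideal of an element of $L^{2-n}$.
\end{lemma}

\begin{proof}
Modulo $\cI$ we have $a+\epsilon b=a+\bar a$, so $\ba=-\epsilon\bb$. Hence $\fx\subset\cI$, and $c_0=-\epsilon c_1$ modulo $\cI$.

Now work over $\cR/\fx$. Since $c_1\ba=c_0\bb$, the elements
\[
\phi=c_1a-c_0b,\qquad \phi'=\phi+c_0(b+\bar b)=t^{1/2}\bar y\,(c_1y^2+c_0)
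\]
lie in $L\otimes S^+$. The element $\phi'$ vanishes modulo $\cI$. Conversely, where $\phi'$ vanishes, $c_1$ generates $L$ and $y^2=-c_0/c_1$ is a scalar. So the zero ideal of $\phi'$ is $\cI/\fx$.

We have $\Nm a=\Nm b=1$ and $a\bar b+\bar ab=x$. Therefore, in $L^2\otimes O$,
\[
\phi^2=c_0^2+c_1^2-c_0c_1x,\qquad
\phi\phi'=\Nm(\phi+c_0b)-\Nm(c_0b)=c_1^2-c_0^2 .
\]
By the second identity, $\phi'$ lies in the kernel of multiplication by $\phi$,
\[
L\otimes S^+\longrightarrow L^2\otimes(O/R).
\]
This map is surjective. Indeed, over a residue field $\phi S^+$ is an ideal of $O$, and by the first identity it contains a nonzero polynomial of degree at most one in $x$. Together with the constants it therefore spans $O$. The kernel is thus a direct summand of rank one, isomorphic to $L^n\otimes L^{-2(n-1)}=L^{2-n}$.
\end{proof}

For $Spin(7)$ we may now apply Proposition~\ref{prop-pair}(1). Let $n\ge4$. With $\omega$ as in the table, $\pi(z)=\omega\hat z$ defines an $R$-linear map $M\to O$. Multiplying the two equations \eqref{eq-ab} gives
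\begin{equation}\label{eq-conic}
\pi(\ba)^2-x\,\pi(\ba)\pi(\bb)+\pi(\bb)^2=\omega^2(x^2-4).
\end{equation}
This holds for each $m$, and hence in $\cR\otimes O$. Note that $1,x,x^2,x^3$ are independent in every fiber of $O$.

Let $\kappa$ be even, and suppose that $a_1,\ldots,a_{n-1},b_1,\ldots,b_{n-2}$ vanish in a residue field of $\cR$. There $\pi(\ba)$ is constant and $\pi(\bb)$ has degree at most one. The left side of \eqref{eq-conic} then has degree at most two, while the right side has degree three. So these elements generate $\cR$, and Proposition~\ref{prop-pair}(2) applies.

For $\kappa$ odd, use the pair $\ba-\bb,\bb$, which has the same $\fx$ and $L$. If the hypothesis of Proposition~\ref{prop-pair}(2) failed in a residue field, then $\pi(\ba)$ and $\pi(\bb)$ would have degree at most one, with the same coefficient $\beta$ of $x$. The coefficient of $x^3$ in \eqref{eq-conic} gives $\beta=0$. The left side then has degree at most one, and cannot equal $(x+2)^2$.

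In every case $\cI$ has $n$ generators. By Lemma~\ref{lem-scalar}, this proves Theorem~\ref{thm-main}(b).

\subsection{The exceptional groups $F_4$, $E_6$ and $E_8$}

The numbers in Proposition~\ref{prop-divide} are as follows.
\[
\begin{array}{c|l|c|c}
 &\text{values of }|W\lam_i|&\gcd&|P/Q^\vee|\\ \hline
G_2&6&6&3\\
F_4&24,\ 96&24&4\\
E_6&27,\ 72,\ 216,\ 720&9&3\\
E_7&56,\ 126,\ 576,\ 756,\ 2016,\ 4032,\ 10080&2&2\\
E_8&240,\ 2160,\ 6720,\ 17280,\ 60480,\ 69120,\ 241920,\ 483840&240&1
\end{array}
\]
In types $B_n$ and $D_n$ we have $|P/Q^\vee|=4$, and each $|W\lam_i|$ is $2^i\binom ni$ or $2^{n-1}$. These are all divisible by $8$ when $4$ divides $n$.

This proves Theorem~\ref{thm-main}(d). Together with (a), it proves (c) for $F_4$, $E_6$ and $E_8$. For these three groups we have shown more: $n$ families of period two cannot generate even the complexified fusion ideal at infinitely many levels. For $E_7$ the proposition imposes no condition.

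\subsection{The exceptional group $G_2$}

Here the number of zeros is consistent with period two, and we count them with signs instead. Suppose that two uniform families generate $I_k$ for $\kappa=2m$ and all large $m$. Keep the notation of Section~\ref{sec-generic}. For generic $t$, the zeros of $\Phi(t,\cdot)$ are the twelve points of $T_2\cong\ZZ/2\times\ZZ/6$. For $y\in T_2$ put
\[
c_y(t)=\tfrac1{12}\,\delta(t)\det\partial_y\Phi(t,y).
\]
Since $-1\in W$, the functions $\Phi$, $\delta$ and $c_y$ are real when $t$ and $y$ lie in the compact torus. A map from a closed oriented surface to the plane has degree zero. So for generic $t$ in the compact torus,
\begin{equation}\label{eq-signs}
\sum_{y\in T_2}\operatorname{sign}c_y(t)=0 .
\end{equation}

We compare this with a constraint from integrality. Let $F=\ZZ[X_1,\ldots,X_n]/\langle f_1,\ldots,f_n\rangle$ be reduced, and finite and free over $\ZZ$, and let $\mathrm{Jac}=\det(\partial f_i/\partial X_j)$. Then $\operatorname{Tr}(\,\cdot\,/\mathrm{Jac})$ generates the $F$-module $\Hom(F,\ZZ)$ \cite{ss}. For the fusion ring of $G_2$, the orthonormality in \eqref{eq-verlinde} shows that $\operatorname{Tr}(\delta^2\,\cdot\,/12m^2)$ is another generator. Hence $\mathrm{Jac}\cdot\delta^2/12m^2$ is a unit. The Jacobian of the fundamental characters on $T$ is $\delta$, being alternating with leading term $e^\rho$. By \eqref{eq-df}, we conclude that for large $m$ the function
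\[
u_m(t)=c_{t^m}(t),\qquad t\in T_{2m}^{\rm reg},
\]
is a unit of $F_k[G_2]$.

In particular the values of $u_m$ are algebraic units. Let $\mathfrak p$ be a prime of $\overline\QQ$ over $p$, and let $t'$ be the prime-to-$p$ part of $t$. If $t'$ is also regular, then
\begin{equation}\label{eq-cong}
u_m(t)\equiv u_m(t')\pmod{\mathfrak p},
\end{equation}
because $u_m$ is represented by an element of $\ZZ[P]$.

\begin{lemma}\label{lem-constant}
Each $c_y$ is a constant, equal to $1$ or $-1$.
\end{lemma}

\begin{proof}
Induct on the order $d\in\{1,2,3,6\}$ of $y$. Let $\zeta$ be a primitive $d$-th root of unity, and let $\xi\colon\CC^\times\to T$ be a regular cocharacter with $\xi(\zeta)=y$. The images of such cocharacters are Zariski dense. So it suffices to show that
\[
c(z):=c_y(\xi(z))=Cz^j\prod_{\alpha\ne0}(z-\alpha)^{e_\alpha}\in\QQ(\zeta)(z)
\]
is $\pm1$. If $z$ is a root of unity of order divisible by $d$, then $z^m=\zeta$ for arbitrarily large $m$. With finitely many exceptions $\xi(z)$ is regular, and then $c(z)=u_m(\xi(z))$ is a unit.

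We first show that every $\alpha$ with $e_\alpha\ne0$ is a root of unity of order not divisible by $d$. Otherwise there are primes $\mathfrak q$, of arbitrarily large residue characteristic $q$, modulo which the order of $\alpha$ is divisible by $d$. This is clear if $\alpha$ is a root of unity. If it is not, take the primes dividing the numbers $\alpha^i-\zeta$; there are infinitely many, because an $S$-unit equation has only finitely many solutions \cite[Chapter 8]{lang}. Choose a root of unity $z\equiv\alpha\pmod{\mathfrak q}$. Multiplying by a root of unity of $q$-power order, we may avoid any finite set of values. For large $q$, the factor $z-\alpha$ is the only factor of $c(z)$ that is not a unit at $\mathfrak q$. This is a contradiction.

Next let $p$ divide $d$. By \eqref{eq-cong} and induction, $c(z)\equiv\pm1\pmod{\mathfrak p}$ for roots of unity $z$ in infinitely many residue classes. The reduction of $c$ is therefore constant, and the $e_\alpha$ sum to zero over each residue class. Two roots of unity are congruent exactly when their ratio has $p$-power order. If $d=p$, the $\alpha$ are thus pairwise incongruent, and all $e_\alpha$ vanish. If $d=6$, an $\alpha$ of order divisible by $3$ has odd order, so it is alone in its class at $p=2$. The remaining $\alpha$ are pairwise incongruent at $p=3$. Again all $e_\alpha$ vanish. For $d=1$ they vanish by the previous paragraph.

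So $c=Cz^j$. As $c$ is real on the unit circle, $j=0$ and $C$ is rational. Being a unit, $C=\pm1$.
\end{proof}

By \eqref{eq-cong} with $p=3$, the constant $c_y$ depends only on the $2$-primary part of $y$. We also have $c_{wy}(wt)=c_y(t)$, and $W$ is transitive on the three elements of order two. The sum in \eqref{eq-signs} is therefore $\pm3\pm9$, which is not zero. Hence $g_2(G_2)=3$, and Theorem~\ref{thm-main} is proved.

\begin{remark}
The lower bounds obstruct only uniformity. Mandal's theorem \cite{mandal} states that if $A$ is noetherian, $I\subset A[X]$ contains a monic polynomial, and $I/I^2$ needs exactly $g\ge\dim(A[X]/I)+2$ generators, then $I$ has $g$ generators. By Main Lemma~\ref{lem-main}, it applies with $g=n$ to each single $I_k$ when $n\ge3$. For $F_4$, $E_6$ and $E_8$, no choice of such generators can be assembled into families of period two.
\end{remark}

\end{document}
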